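\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}

\title{The cardinalities of strongly bounded groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathcal{K}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\begin{abstract}
A group is strongly bounded if it has no isometric action with an unbounded orbit. Corson and Shelah constructed such groups in all cardinalities of uncountable cofinality apart from certain successors of singular cardinals. We give a necessary and sufficient condition for the existence of a strongly bounded group of cardinality $\lambda$, and show that under this condition every group of cardinality at most $\lambda$ embeds in one. When $\lambda > 2^{\aleph_0}$ is the successor of a singular cardinal of countable cofinality, the condition is that $\lambda \nrightarrow [\lambda]^n_{\lambda}$ for some finite $n$. We also show that the successor of such a singular cardinal is J\'onsson if and only if every group of that cardinality is the union of a countable chain of proper subgroups.
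\end{abstract}

\maketitle

\section{Introduction}

An isometric action says something about the large scale geometry of a group only when its orbits are unbounded. Following de Cornulier \cite{dC}, we call a group \emph{strongly bounded} if it has no such action on any metric space. No continuity is asked of the action. Besides the finite groups, examples include the infinite symmetric groups \cite{B}, the $\omega_1$-existentially closed groups, and the powers of a finite perfect group \cite{dC}. The cardinality of an infinite strongly bounded group must have uncountable cofinality, and we are concerned with the question of which such cardinals occur.

Let us say that a cardinal is \emph{critical} if it is the successor of a singular cardinal of cofinality $\omega$. Corson and Shelah \cite{CS} proved that if $\cof(\lambda) > \omega$ then every group of cardinality less than $\lambda$ embeds in a strongly bounded group of cardinality $\lambda$. They had to exclude those critical $\lambda = \mu^+$ for which $\mu$ is a limit of weakly inaccessible cardinals. Shelah \cite{ShD} then studied extensions of locally finite groups, of the same cardinality, which are not unions of chains of proper subgroups. His coloring theorem \cite[Theorem 3.5(3)]{ShD}, as stated in \cite[Section 2]{CS2}, provides the combinatorial input for the construction of \cite{CS} unless $\lambda = \mu^+$ is critical and $\mu$ is a limit of regular J\'onsson cardinals. Examples with much stronger generation properties were constructed in \cite{COV} at $\aleph_1$, and in \cite{PR} at all successors of regular cardinals.

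All of these results give sufficient conditions. We give a condition which is also necessary. Call an infinite cardinal $\lambda$ \emph{steep} if there is a function $c: [\lambda]^{<\omega} \rightarrow \lambda$ such that for every $X \subseteq \lambda$ of cardinality $\lambda$ there is some $n \in \omega$ with $c([X]^n) = \lambda$. The name is borrowed from \cite{COV}, and the set theoretic notation is recalled in Section \ref{sectionA}. Steepness lies between two classical properties:
$$\lambda \nrightarrow [\lambda]^n_{\lambda} \text{ for some } n \quad\Longrightarrow\quad \lambda \text{ is steep} \quad\Longrightarrow\quad \lambda \text{ is not J\'onsson}.$$

\begin{bigtheorem}\label{A}
For an infinite cardinal $\lambda$ the following are equivalent.
\begin{enumerate}
\item There is a strongly bounded group of cardinality $\lambda$.
\item Every group $K$ with $|K| \leq \lambda$ is a subgroup of a strongly bounded group $G$ of cardinality $\lambda$. One can choose $G$ to be torsion-free if $K$ is torsion-free, or to be locally finite if $K$ is locally finite.
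\item $\cof(\lambda) > \omega$, and if $\lambda$ is critical then it is steep.
\end{enumerate}
\end{bigtheorem}

A critical cardinal $\lambda = \mu^+$ satisfies $\lambda \nrightarrow [\lambda]^2_{\lambda}$, and so is steep, if $\mu$ is not a limit of weakly inaccessible cardinals (see \cite[Section 2]{CS}). The same holds if $2^{\mu} = \lambda$ \cite{EHR}, if $\lambda$ has a nonreflecting stationary subset \cite{Tod}, or if $\square(\lambda)$ holds (see \cite{RZ}). Since Theorem \ref{A} allows $|K| = \lambda$, it replaces the bound $|K|^{++}$ of \cite{CS} by an exact value.

\begin{corollary}
Let $K$ be a group of infinite cardinality $\kappa$, and let $\lambda$ be the least cardinality of a strongly bounded group containing $K$. If $\cof(\kappa) > \omega$ then $\lambda = \kappa$, unless $\kappa$ is critical and not steep, in which case $\lambda = \kappa^+$. If $\cof(\kappa) = \omega$ then $\lambda = \kappa^+$, unless $\kappa^+$ is critical and not steep, in which case $\lambda = \kappa^{++}$.
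\end{corollary}

The two classical properties on either side of steepness also have group theoretic meanings. A group $G$ has \emph{uncountable cofinality} if it is not the union of an increasing $\omega$-sequence of proper subgroups. We call $G$ \emph{$N$-strongly bounded} if, whenever $G$ is the union of subsets $W_0 \subseteq W_1 \subseteq \cdots$, there is an $m$ such that each element of $G$ is a product of $N$ elements of $W_m$ (compare \cite{Dow}). It is \emph{uniformly strongly bounded} if this holds for some $N \in \omega$. Uniformly strongly bounded groups are strongly bounded, and strongly bounded groups have uncountable cofinality. Below, $\mathfrak{b}$ and $\mathfrak{d}$ are the bounding and dominating numbers.

\begin{bigtheorem}\label{Bthm}
Let $\lambda$ be a critical cardinal.
\begin{enumerate}
\item There is a uniformly strongly bounded group of cardinality $\lambda$ if and only if $\lambda \nrightarrow [\lambda]^n_{\lambda}$ for some $n \in \omega$.
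\item There is a group of cardinality $\lambda$ which has uncountable cofinality if and only if $\lambda$ is not J\'onsson.
\item If $\lambda > \mathfrak{d}$ or $\lambda < \mathfrak{b}$, then there is a strongly bounded group of cardinality $\lambda$ if and only if $\lambda \nrightarrow [\lambda]^n_{\lambda}$ for some $n \in \omega$.
\end{enumerate}
In each part, when the groups in question exist they can be chosen to contain any given $K$ with $|K| \leq \lambda$, and to be torsion-free or locally finite as in Theorem \ref{A}.
\end{bigtheorem}

Part (2) determines the exceptional case of \cite{ShD} for countable chains. For instance $\beth_{\omega}^+$ is not J\'onsson \cite{ShJ}, so there is a locally finite group of cardinality $\beth_{\omega}^+$ with uncountable cofinality, whatever the cardinals below $\beth_{\omega}$ may be. As $\mathfrak{d} \leq 2^{\aleph_0}$, part (3) gives the following.

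\begin{corollary}
For $\lambda > 2^{\aleph_0}$, there is a strongly bounded group of cardinality $\lambda$ if and only if $\cof(\lambda) > \omega$ and, in case $\lambda$ is critical, $\lambda \nrightarrow [\lambda]^n_{\lambda}$ for some $n \in \omega$.
\end{corollary}

We do not decide whether every critical cardinal is steep. Thus it remains unknown whether every cardinal of uncountable cofinality is the cardinality of a strongly bounded group. Our theorems show that this question is a form of a long-standing problem in set theory (see \cite[Question 8.4]{ShQ} and \cite{Rin}). A positive answer would prove that no critical cardinal is J\'onsson, and a counterexample would be a successor cardinal with $\lambda \rightarrow [\lambda]^n_{\lambda}$ for every $n$.

Our constructions follow the plan, found in \cite{CS}, \cite{ShD} and \cite{CS2}, of expressing a coloring by group words along a chain of extensions. We use HNN extensions and wreath products for this, and allow words of unbounded length. The main new step is the converse, in which a coloring is recovered from an arbitrary strongly bounded group of critical cardinality. Theorem \ref{A} is proved in Section \ref{sectionA} and Theorem \ref{Bthm} in Section \ref{sectionB}.

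\section{Proof of Theorem \ref{A}}\label{sectionA}

We begin by restating strong boundedness in terms of increasing covers and proving two embedding lemmas. After recalling the coloring theorems which we need, we construct the groups, and then show how a group gives rise to a coloring. Some statements are more general than Theorem \ref{A} requires, since they will be used again in Section \ref{sectionB}.

An \emph{exhaustion} of a group $G$ is a sequence $W_0 \subseteq W_1 \subseteq \cdots$ of subsets with union $G$, each of which contains $1$ and is closed under inverses. We write $W^N$ for the set of products of $N$ elements of $W$, and $W^{\infty}$ for the subgroup generated by $W$.

\begin{lemma}\label{criterion}
(\cite[Proposition 2.7]{dC}) A group $G$ is strongly bounded if and only if for every exhaustion $\{W_m\}_{m \in \omega}$ of $G$ there is an $m$ with $W_m^m = G$.
\end{lemma}

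The criterion is usually stated for covers $\{Z_m\}_{m \in \omega}$ with $Z_m \cup Z_m^{-1} \cup \{1\} \cup Z_mZ_m \subseteq Z_{m+1}$, and asks that some $Z_m$ equal $G$. One passes between the two forms by taking $Z_m = W_m^{2^m}$ in one direction and $W_m = Z_m \cup Z_m^{-1} \cup \{1\}$ in the other.

\begin{definition}
Let $\ell$ be one of the following functions on $\omega$: a positive integer constant $N$, the identity function $\id$, or the constant $\infty$. A subset $A$ of a group $H$ is \emph{$\ell$-bounded in $H$} if for every exhaustion $\{W_m\}_{m \in \omega}$ of $H$ there is an $m$ with $A \subseteq W_m^{\ell(m)}$.
\end{definition}

A group is $\id$-bounded in itself exactly when it is strongly bounded, and $\infty$-bounded in itself exactly when it has uncountable cofinality. It is $N$-bounded in itself exactly when it is $N$-strongly bounded, because any increasing cover $\{W_m\}_{m \in \omega}$ becomes an exhaustion on replacing $W_m$ by $W_m \cap W_m^{-1}$ and discarding finitely many terms.

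\begin{lemma}\label{basic}
Let $A$ be a subset of a group $H$.
\begin{enumerate}[(a)]
\item If $A$ is $\ell$-bounded in $H$ then it is $\ell$-bounded in every group containing $H$.
\item If every countable subset of $A$ is $\ell$-bounded in $H$ then so is $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), intersect an exhaustion of the larger group with $H$. For (b), if an exhaustion witnesses that $A$ is not $\ell$-bounded, choose $a_m \in A \setminus W_m^{\ell(m)}$ for each $m$. The same exhaustion witnesses that $\{a_m \mid m \in \omega\}$ is not $\ell$-bounded.
\end{proof}

From now on $\K$ is one of three classes: all groups, torsion-free groups, or locally finite groups. Each is closed under subgroups and under unions of chains. Put $L = 4$ for the first two classes and $L = 20$ for the third.

\begin{lemma}\label{pairs}
Let $G \in \K$ and let $f: I \times J \rightarrow G$ be a function. There are a group $H \in \K$ containing $G$, with $|H| \leq |G| + |I| + |J| + \aleph_0$, and subsets $A_i, B_j \subseteq H$ ($i \in I$, $j \in J$) of at most six elements each, such that each $f(i, j)$ is a product of at most $L$ elements of $A_i \cup B_j$ and their inverses.
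\end{lemma}

\begin{proof}
We may ignore the bound on $|H|$, since at the end we can pass to the subgroup generated by $G$ and the sets $A_i$, $B_j$.

Suppose first that $\K$ is the class of all groups or of torsion-free groups. Let $F$ be free on $\{a_i\}_{i \in I}$. For each $j \in J$, the homomorphism $F \rightarrow G * F$ given by $a_i \mapsto a_if(i, j)$ is injective, because following it by the retraction onto $F$ gives the identity. So we may form the HNN extension $H$ of $G * F$ with stable letters $\{b_j\}_{j \in J}$ and relations $b_j^{-1}a_ib_j = a_if(i, j)$. The group $G$ embeds in $H$, and every element of finite order in $H$ is conjugate into $G$ (see \cite[IV.1, IV.2]{LS}). Thus $H \in \K$. As $f(i, j) = a_i^{-1}b_j^{-1}a_ib_j$, we take $A_i = \{a_i\}$ and $B_j = \{b_j\}$.

Now let $\K$ be the class of locally finite groups. Permutations will act on the right. We shall use the fact that a Cartesian product of finite groups of bounded order is locally finite. This holds because a finitely generated group has only finitely many subgroups of any given finite index.

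We first embed $G$ in a locally finite group $G_1$ in which each element of $G$ is a product of two elements of order at most $2$. The group used is a standard one (see \cite[Chapter 6]{KW}). Let $G_1$ consist of those permutations of $G$ which, for some finite subgroup $F \leq G$, map every left coset of $F$ onto itself. As $G$ is locally finite, a single $F$ serves for any finitely many elements of $G_1$. These elements then lie in a Cartesian power of $\Sym(F)$, so $G_1$ is a locally finite group. Right multiplication by $g \in G$ acts as a cycle on each left coset of $\langle g \rangle$, and a cycle is a product of two permutations of its support having order at most $2$. So the right regular representation is the required embedding.

We can therefore write $f(i, j) = f_1(i, j)f_2(i, j)$ in $G_1$, with both factors of order at most $2$, and treat $f_1$ and $f_2$ one after the other. It suffices to prove the lemma for a function $f$ with $f(i, j)^2 = 1$ for all $i, j$, using sets of at most three elements and products of length at most $10$.

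Let $\Omega$ be a set consisting of distinct points $z$, $z'$, $p_i$ ($i \in I$) and $q_{ij}$ ($i \in I$, $j \in J$). We work in the unrestricted wreath product $G^{\Omega} \rtimes \Sym(\Omega)$. Write $g_{[x]}$ for the element of $G^{\Omega}$ with value $g$ at $x$ and value $1$ elsewhere, so that $\sigma^{-1}g_{[x]}\sigma = g_{[x\sigma]}$ for $\sigma \in \Sym(\Omega)$. Identify $g \in G$ with $g_{[z]}g_{[z']}$. Define the following elements:
\begin{itemize}
\item $a_i \in G^{\Omega}$ has value $f(i, j)$ at $q_{ij}$ for every $j \in J$, and value $1$ elsewhere;
\item $b_j \in \Sym(\Omega)$ exchanges $p_i$ with $q_{ij}$ for every $i \in I$, and fixes all other points;
\item $t_i$ and $t_i'$ are the transpositions $(p_i \; z)$ and $(p_i \; z')$.
\end{itemize}
Fix $i, j$ and put $s = f(i, j)$. Conjugating $a_i$ by $b_j$ moves the value $s$ from $q_{ij}$ to $p_i$ and changes nothing else. Since $s^{-1} = s$ we get $a_i^{-1}b_j^{-1}a_ib_j = s_{[p_i]}s_{[q_{ij}]}$. The permutation $\sigma = t_ib_jt_i'$ sends $p_i$ to $z$ and $q_{ij}$ to $z'$, and so
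$$\sigma^{-1}a_i^{-1}b_j^{-1}a_ib_j\sigma = s_{[z]}s_{[z']} = f(i, j).$$
This product has length $10$. Take $A_i = \{a_i, t_i, t_i'\}$ and $B_j = \{b_j\}$, and let $H$ be generated by these sets and $G$.

It remains to see that $H$ is locally finite. Let $I_0 \subseteq I$ and $J_0 \subseteq J$ be finite, and let $F \leq G$ be a finite subgroup containing $f(I_0 \times J_0)$. Let $H_0$ be generated by $F$, the $A_i$ with $i \in I_0$ and the $B_j$ with $j \in J_0$. Every finite subset of $H$ lies in such an $H_0$. The set $\Omega$ is partitioned into the following $H_0$-invariant blocks:
\begin{itemize}
\item $\Omega_* = \{z, z'\} \cup \{p_i \mid i \in I_0\} \cup \{q_{ij} \mid i \in I_0, j \in J_0\}$;
\item $\Omega_i = \{p_i\} \cup \{q_{ij} \mid j \in J_0\}$, for $i \notin I_0$;
\item the singletons $\{q_{ij}\}$ with $j \notin J_0$.
\end{itemize}
So $H_0$ embeds in the product of its images in the groups $G^{\Delta} \rtimes \Sym(\Delta)$, where $\Delta$ runs over the blocks. The image for $\Omega_*$ lies in the finite group $F^{\Omega_*} \rtimes \Sym(\Omega_*)$. The image for $\Omega_i$ lies in $\Sym(\Omega_i)$, which has order $(|J_0| + 1)!$. The image for $\{q_{ij}\}$ lies in $\langle f(i, j) \rangle$, which has order at most $2$. These orders are bounded, so $H_0$ is finite.
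\end{proof}

\begin{lemma}\label{tuples}
Let $G \in \K$, $n \geq 1$ and $f: I^n \rightarrow G$. There are a group $H \in \K$ containing $G$, with $|H| \leq |G| + |I| + \aleph_0$, and finite subsets $S_i \subseteq H$ ($i \in I$), each containing $1$ and closed under inverses, such that
$$f(i_1, \ldots, i_n) \in (S_{i_1} \cup \cdots \cup S_{i_n})^{L^{n-1}} \quad\text{for all } i_1, \ldots, i_n \in I.$$
\end{lemma}

\begin{proof}
For $n = 1$ take $S_i = \{1, f(i), f(i)^{-1}\}$. Given the lemma for $n$, apply Lemma \ref{pairs} to $f: I^n \times I \rightarrow G$, obtaining sets $A_s$ ($s \in I^n$) and $B_i$ ($i \in I$). List each $A_s$ as $a_s^1, \ldots, a_s^6$, allowing repetitions. Apply the induction hypothesis in turn to the six functions $s \mapsto a_s^k$, and let $S_i$ be the union of $B_i$, $B_i^{-1}$ and the six sets so obtained for the index $i$. Then $f(i_1, \ldots, i_{n+1})$ is a product of at most $L$ factors, each belonging to $(S_{i_1} \cup \cdots \cup S_{i_{n+1}})^{L^{n-1}}$.
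\end{proof}

We turn to the set theory. An ordinal is identified with the set of its predecessors. For a set $X$, we write $[X]^n$ for the set of its $n$-element subsets and $[X]^{<\omega}$ for the set of its nonempty finite subsets. The relation $\lambda \nrightarrow [\lambda]^n_{\kappa}$ asserts that there is a function $c: [\lambda]^n \rightarrow \kappa$ with $c([X]^n) = \kappa$ for every $X \subseteq \lambda$ of cardinality $\lambda$. Its negation is written $\lambda \rightarrow [\lambda]^n_{\kappa}$. An infinite cardinal $\lambda$ is \emph{J\'onsson} if there is no $c: [\lambda]^{<\omega} \rightarrow \lambda$ with $c([X]^{<\omega}) = \lambda$ for every such $X$. Our proofs use only the following two coloring theorems.

\begin{lemma}\label{colorings}\
\begin{enumerate}[(a)]
\item (Todor\v{c}evi\'c \cite{Tod}) If $\kappa$ is the successor of an infinite regular cardinal then $\kappa \nrightarrow [\kappa]^2_{\kappa}$.
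\item (Shelah \cite[Chapter II, \S 4]{ShC}) If $\mu$ is singular then $\mu^+ \nrightarrow [\mu^+]^2_{\cof(\mu)}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{bounding}
Suppose that $\cof(\kappa) > \omega$ and $\kappa \nrightarrow [\kappa]^n_{\kappa}$. Let $G \in \K$ and let $A \subseteq G$ be nonempty with $|A| \leq \kappa$. Then $A$ is $L^{n-1}$-bounded in some $H \in \K$ which contains $G$ and satisfies $|H| \leq |G| + \kappa$.
\end{lemma}

\begin{proof}
Compose a witness to $\kappa \nrightarrow [\kappa]^n_{\kappa}$ with a surjection from $\kappa$ to $A$. This gives $f: \kappa^n \rightarrow A$, defined arbitrarily on tuples with repetitions, such that $f(X^n) = A$ whenever $|X| = \kappa$. Take $H$ and $\{S_{\alpha}\}_{\alpha < \kappa}$ from Lemma \ref{tuples}. In any exhaustion of $H$, each finite set $S_{\alpha}$ lies in some $W_m$. As $\cof(\kappa) > \omega$, there is an $m$ for which $X = \{\alpha \mid S_{\alpha} \subseteq W_m\}$ has cardinality $\kappa$. Then $A = f(X^n) \subseteq W_m^{L^{n-1}}$.
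\end{proof}

\begin{proposition}\label{construction}
Let $\cof(\lambda) > \omega$ and let $K \in \K$ with $|K| \leq \lambda$. In each of the following cases $K$ is a subgroup of a group in $\K$ which has cardinality $\lambda$ and is $\ell$-bounded in itself:
\begin{enumerate}[(I)]
\item $\lambda$ is not critical and $\ell = L$;
\item $\lambda \nrightarrow [\lambda]^n_{\lambda}$ and $\ell = L^{n-1}$;
\item $\lambda$ is steep and $\ell = \id$;
\item $\lambda$ is not J\'onsson and $\ell = \infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to prove the following.
\begin{enumerate}
\item[$(*)$] Every $G \in \K$ of cardinality $\lambda$ is $\ell$-bounded in some $H \in \K$ of cardinality $\lambda$ which contains $G$.
\end{enumerate}
Indeed, let $G_0 \in \K$ be the direct sum of $K$ and $\lambda$ copies of $\mathbb{Z}$, or of $\mathbb{Z}/2\mathbb{Z}$ in the locally finite case. Form a chain $\{G_{\alpha}\}_{\alpha < \omega_1}$, using $(*)$ at successor stages and taking unions at limit stages. Its union belongs to $\K$ and has cardinality $\lambda$. Each countable subset of the union lies in some $G_{\alpha}$, which is $\ell$-bounded in $G_{\alpha + 1}$. By Lemma \ref{basic} the union is $\ell$-bounded in itself.

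In proving $(*)$ we take the underlying set of $G$ to be $\lambda$. We shall apply Lemmas \ref{tuples} and \ref{bounding} up to $\lambda$ times in succession, taking unions at limit stages. This keeps us among the groups in $\K$ of cardinality $\lambda$, and by Lemma \ref{basic}(a) a set which has been made bounded stays so.

\textbf{Case I: $\lambda$ is not critical.} We find a family $\mathcal{A}$ of at most $\lambda$ nonempty subsets of $\lambda$ with two properties. Every countable subset of $\lambda$ lies in a member of $\mathcal{A}$, and for each $A \in \mathcal{A}$ there is a successor $\kappa$ of an infinite regular cardinal with $|A| \leq \kappa \leq \lambda$.

If $\lambda$ is the successor of a regular cardinal, take $\mathcal{A} = \{\lambda\}$. If $\lambda$ is a limit cardinal, take the infinite ordinals $\alpha < \lambda$, using $\kappa = |\alpha|^{++}$. Otherwise $\lambda = \mu^+$ with $\mu > \cof(\mu) > \omega$. Choose surjections $e_{\beta}: \mu \rightarrow \beta + 1$ for $\beta < \lambda$, and take the images $e_{\beta}[\alpha]$ of the infinite ordinals $\alpha < \mu$, again using $\kappa = |\alpha|^{++}$. A countable subset of $\lambda$ lies in some $\beta + 1$, and it lies in some $e_{\beta}[\alpha]$ because $\cof(\mu) > \omega$.

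By Lemmas \ref{colorings}(a) and \ref{bounding} we can extend $G$ to a group $H$ in which every member of $\mathcal{A}$ is $L$-bounded. By Lemma \ref{basic}(b), $G$ is $L$-bounded in $H$.

\textbf{Case II: $\lambda \nrightarrow [\lambda]^n_{\lambda}$.} Apply Lemma \ref{bounding} with $\kappa = \lambda$ and $A = G$.

\textbf{Cases III and IV: $\lambda$ is steep, or is not J\'onsson.} Let $c: [\lambda]^{<\omega} \rightarrow \lambda$ witness the hypothesis, and regard its values as elements of $G$. For each $n \geq 1$ apply Lemma \ref{tuples} to the function $(\alpha_1, \ldots, \alpha_n) \mapsto c(\{\alpha_1, \ldots, \alpha_n\})$, obtaining finite sets $S_{\alpha, n}$ for $\alpha < \lambda$. The sets $T_{\alpha} = \bigcup_{n \geq 1} S_{\alpha, n}$ are countable. Using Lemma \ref{bounding} with $\kappa = \aleph_1$ and exponent $2$, extend further to a group $H$ in which every $T_{\alpha}$ is $L$-bounded.

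Let $\{W_m\}_{m \in \omega}$ be an exhaustion of $H$. Since $\cof(\lambda) > \omega$, there is an $m$ for which $X = \{\alpha \mid T_{\alpha} \subseteq W_m^L\}$ has cardinality $\lambda$. Then
$$c([X]^n) \subseteq W_m^{L^n} \quad\text{for every } n \geq 1.$$
In Case III the left side is all of $G$ for some $n$, and so $G \subseteq W_k^k$ for $k = \max\{m, L^n\}$. In Case IV the union over $n$ of the left sides is $G$, and so $G \subseteq W_m^{\infty}$.
\end{proof}

In particular, in Case I, and in Case II with $n = 2$, the groups can be taken to be $4$-strongly bounded, or $20$-strongly bounded if they are to be locally finite.

Now for the converse. A strongly bounded group may have many proper subgroups of full cardinality, so a large subset need not generate it. When the cardinality is critical, however, every large subset determines an exhaustion.

Let $\lambda = \mu^+$ be critical and let $G$ be a group with underlying set $\lambda$. Fix a sequence $\kappa_0 < \kappa_1 < \cdots$ of successors of infinite regular cardinals with supremum $\mu$, and fix surjections $e_{\beta}: \mu \rightarrow \beta + 1$ for $\beta < \lambda$. For $u \in [\lambda]^{<\omega}$ and $k \in \omega$, let $\langle u \rangle_k$ be the smallest subgroup of $G$ which contains $u$ and is closed under the maps $\beta \mapsto e_{\beta}(\xi)$ for all $\xi < \kappa_k$. This subgroup has cardinality at most $\kappa_k$ and increases with $k$ and $u$. Moreover
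\begin{equation}\label{transitive}
v \subseteq \langle u \rangle_k \quad\text{implies}\quad \langle v \rangle_k \subseteq \langle u \rangle_k.
\end{equation}
For $X \subseteq \lambda$ and $l \geq 1$ put
$$X(k, l) = \bigcup \{\langle u \rangle_k \mid u \subseteq X \text{ and } 1 \leq |u| \leq l\}.$$
If $|X| = \lambda$ then $\{X(k, 1)\}_{k \in \omega}$ is an exhaustion of $G$. For these sets are unions of subgroups, and each $\alpha < \lambda$ equals $e_{\beta}(\xi)$ for some $\beta \in X$ and some $\xi < \mu$. We also have
\begin{equation}\label{powers}
X(k, 1)^l \subseteq X(k, l).
\end{equation}

The next proof uses two familiar devices from the theory of colorings at successors of singular cardinals. One is to take the supremum of a small hull below a larger regular cardinal (compare \cite{ShC}). The other is to select one of countably many colorings by means of an auxiliary coloring (compare \cite{Eis}).

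\begin{lemma}\label{recover}
There is a function $c: [\lambda]^{<\omega} \rightarrow \lambda$ such that the following hold for all $X \subseteq \lambda$ of cardinality $\lambda$ and all $k \in \omega$.
\begin{enumerate}[(a)]
\item If $l \geq 1$ and $X(k, l) = G$ then $c([X]^{2l + 3}) = \lambda$.
\item If $\bigcup_{l \geq 1} X(k, l) = G$ then $c([X]^{<\omega}) = \lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{colorings}, fix $c_r: [\kappa_r]^2 \rightarrow \kappa_r$ witnessing $\kappa_r \nrightarrow [\kappa_r]^2_{\kappa_r}$ for each $r \geq 1$, and $d: [\lambda]^2 \rightarrow \omega$ witnessing $\lambda \nrightarrow [\lambda]^2_{\omega}$. For $r \geq 1$ and $u \in [\lambda]^{<\omega}$ let
$$s_r(u) = \sup(\langle u \rangle_{r - 1} \cap \kappa_r).$$
Then $s_r(u) < \kappa_r$, since $\kappa_r$ is regular and $|\langle u \rangle_{r-1}| \leq \kappa_{r - 1}$. For $u, v \in [\lambda]^{<\omega}$ and $\beta < \lambda$ define
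$$F_r(u, v, \beta) = e_{\beta}\big(c_r(\{s_r(u), s_r(v)\})\big)$$
if $s_r(u) \neq s_r(v)$, and $F_r(u, v, \beta) = 0$ otherwise.

Suppose that $|X| = \lambda$ and that $\mathcal{U} \subseteq [X]^{<\omega}$ satisfies $\bigcup_{u \in \mathcal{U}} \langle u \rangle_k = G$. We claim that every $\alpha < \lambda$ equals $F_r(u, v, \beta)$ for some $r \geq 1$, $u, v \in \mathcal{U}$ and $\beta \in X$. Choose $\beta \in X$ with $\beta \geq \alpha$, then $\xi < \mu$ with $e_{\beta}(\xi) = \alpha$, and then $r > k$ with $\xi < \kappa_r$. Each ordinal $\zeta < \kappa_r$ belongs to $\langle u \rangle_k \subseteq \langle u \rangle_{r - 1}$ for some $u \in \mathcal{U}$, and for this $u$ we have $s_r(u) \geq \zeta$. So $\{s_r(u) \mid u \in \mathcal{U}\}$ is unbounded in $\kappa_r$ and has cardinality $\kappa_r$. Hence there are $u, v \in \mathcal{U}$ with $s_r(u) \neq s_r(v)$ and $c_r(\{s_r(u), s_r(v)\}) = \xi$. This proves the claim.

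It remains to combine the functions $F_r$ into one. Let $\{(r_t, a_t, b_t, i_t)\}_{t \in \omega}$ list all quadruples $(r, a, b, i)$ with $r \geq 1$, $a, b \in [\omega]^{<\omega}$ and $i \in \omega$. Given $\alpha_0 < \cdots < \alpha_{n + 1} < \lambda$ with $n \geq 1$, let $t = d(\{\alpha_n, \alpha_{n + 1}\})$. If $a_t \cup b_t \cup \{i_t\} \subseteq \{0, \ldots, n - 1\}$, put
$$c(\{\alpha_0, \ldots, \alpha_{n + 1}\}) = F_{r_t}\big(\{\alpha_j \mid j \in a_t\}, \{\alpha_j \mid j \in b_t\}, \alpha_{i_t}\big).$$
Let $c$ take the value $0$ on all other sets.

Suppose that $|X| = \lambda$, that $u, v \in [X]^{<\omega}$ have at most $l$ elements each, and that $\beta \in X$ and $r \geq 1$. Put $n = 2l + 1$ and enlarge $u \cup v \cup \{\beta\}$ to a subset $\{\alpha_0 < \cdots < \alpha_{n - 1}\}$ of $X$. Choose $t$ so that $r_t = r$ and so that $a_t$, $b_t$, $i_t$ give the positions of $u$, $v$, $\beta$ in this list. The part of $X$ above $\alpha_{n - 1}$ has cardinality $\lambda$, so it contains $\alpha_n < \alpha_{n + 1}$ with $d(\{\alpha_n, \alpha_{n + 1}\}) = t$. Therefore
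$$F_r(u, v, \beta) = c(\{\alpha_0, \ldots, \alpha_{n+1}\}) \in c([X]^{2l + 3}).$$
Now (a) follows from the claim with $\mathcal{U} = \{u \subseteq X \mid 1 \leq |u| \leq l\}$, and (b) follows from the claim with $\mathcal{U} = [X]^{<\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Cases I and III of Proposition \ref{construction}, with Lemma \ref{criterion}, show that (3) implies (2). Clearly (2) implies (1).

Assume (1), and let $G$ be a strongly bounded group with underlying set $\lambda$. If $\cof(\lambda) = \omega$ then $G$ has an exhaustion by sets $W_m$ of cardinality less than $\lambda$. Then $|W_m^m| < \lambda$ for all $m$, contrary to Lemma \ref{criterion}. So $\cof(\lambda) > \omega$.

Suppose that $\lambda$ is critical, and take $c$ from Lemma \ref{recover}. Let $X \subseteq \lambda$ have cardinality $\lambda$. Applying Lemma \ref{criterion} to the exhaustion $\{X(k, 1)\}_{k \in \omega}$, we find $k \geq 1$ with $X(k, 1)^k = G$. By \eqref{powers} we have $X(k, k) = G$, and so $c([X]^{2k + 3}) = \lambda$. Thus $\lambda$ is steep.
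\end{proof}

\section{Proof of Theorem \ref{Bthm}}\label{sectionB}

Parts (1) and (2) will follow quickly from the preceding section. For part (3) we must combine countably many sets, each of which omits a color at one exponent, into a single set which serves for all exponents.

Recall that $g \in \omega^{\omega}$ \emph{eventually dominates} $f \in \omega^{\omega}$ if $f(l) \leq g(l)$ for all but finitely many $l$. The cardinal $\mathfrak{b}$ is the least size of a subset of $\omega^{\omega}$ which no single function eventually dominates. The cardinal $\mathfrak{d}$ is the least size of a set $D \subseteq \omega^{\omega}$ such that every function is eventually dominated by a member of $D$.

\begin{lemma}\label{pigeonhole}
Let $\lambda$ be regular and uncountable, with $\lambda > \mathfrak{d}$ or $\lambda < \mathfrak{b}$. For any family $\{g_{\alpha}\}_{\alpha < \lambda}$ in $\omega^{\omega}$ there are $g \in \omega^{\omega}$ and $Y \subseteq \lambda$ of cardinality $\lambda$ such that $g_{\alpha}(l) \leq g(l)$ for all $\alpha \in Y$ and $l \in \omega$.
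\end{lemma}

\begin{proof}
Under either hypothesis some function $h$ eventually dominates $g_{\alpha}$ for $\lambda$ many $\alpha$. Each of these $g_{\alpha}$ is everywhere dominated by one of the countably many finite modifications of $h$. Since $\lambda$ is regular and uncountable, one modification works for $\lambda$ many $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bthm}]
The existence statements, including the last sentence of the theorem, are Case II of Proposition \ref{construction} for parts (1) and (3), and Case IV for part (2). For the converses, let $G$ be a group with underlying set $\lambda$. We use the sets $X(k, l)$ of Section \ref{sectionA} and the function $c$ of Lemma \ref{recover}.

\textbf{Part (1).} Suppose that $G$ is $N$-strongly bounded. For every $X \subseteq \lambda$ of cardinality $\lambda$ there is a $k$ with $X(k, 1)^N = G$. By \eqref{powers} and Lemma \ref{recover}(a) we get $c([X]^{2N + 3}) = \lambda$. Therefore $\lambda \nrightarrow [\lambda]^{2N + 3}_{\lambda}$.

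\textbf{Part (2).} Suppose that $G$ has uncountable cofinality. For every $X \subseteq \lambda$ of cardinality $\lambda$ there is a $k$ such that $X(k, 1)$ generates $G$. By \eqref{powers} we have $\bigcup_{l \geq 1} X(k, l) = G$, and so $c([X]^{<\omega}) = \lambda$ by Lemma \ref{recover}(b). Therefore $\lambda$ is not J\'onsson.

\textbf{Part (3).} Suppose that $\lambda > \mathfrak{d}$ or $\lambda < \mathfrak{b}$, and that $\lambda \rightarrow [\lambda]^n_{\lambda}$ for every $n$. We show that $G$ is not strongly bounded. For each $l \geq 1$ choose $X_l \subseteq \lambda$ of cardinality $\lambda$ with $c([X_l]^{2l + 3}) \neq \lambda$. By Lemma \ref{recover}(a),
\begin{equation}\label{proper}
X_l(k, l) \neq G \quad\text{for all } k \in \omega.
\end{equation}
For $\alpha < \lambda$ and $l \geq 1$, let $g_{\alpha}(l)$ be the least $k$ with $\alpha \in X_l(k, 1)$. It exists because $\{X_l(k, 1)\}_{k \in \omega}$ is an exhaustion. Put $g_{\alpha}(0) = 0$, and take $g$ and $Y$ from Lemma \ref{pigeonhole}.

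Fix $l \geq 1$ and $k \geq g(l)$, so that $Y \subseteq X_l(k, 1)$. Let $v \subseteq Y$ with $1 \leq |v| \leq l$. For each $\alpha \in v$ choose $\beta_{\alpha} \in X_l$ with $\alpha \in \langle \{\beta_{\alpha}\} \rangle_k$, and let $u = \{\beta_{\alpha} \mid \alpha \in v\}$. Then $|u| \leq l$ and $v \subseteq \langle u \rangle_k$, so \eqref{transitive} gives $\langle v \rangle_k \subseteq X_l(k, l)$. Hence $Y(k, l) \subseteq X_l(k, l)$, and $Y(k, l) \neq G$ by \eqref{proper}.

Since $Y(k, l)$ increases with $k$, we conclude that $Y(k, l) \neq G$ for all $k \in \omega$ and $l \geq 1$. By \eqref{powers}, no term of the exhaustion $\{Y(k, 1)\}_{k \in \omega}$ has a finite power equal to $G$. By Lemma \ref{criterion}, $G$ is not strongly bounded.
\end{proof}

\end{document}
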